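\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\Sph{\mathbb{S}^1}
\newcommand\Hi{\mathcal{H}}
\newcommand\B{\mathcal{B}}
\newcommand\Err{\mathcal{E}}
\newcommand\one{\mathbf{1}}
\newcommand\Oph{\mathrm{Op}_h}
\newcommand\bO{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title[Observability and semiclassical control via spherical waves]{Observability and Semiclassical Control on Covers of Hyperbolic Surfaces via Spherical Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
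We give a short proof of the semiclassical control estimate and the Schr\"odinger observability theorem of Fu, Gong and Wang for covers of a compact hyperbolic surface. The control estimate is deduced directly from the one-dimensional fractal uncertainty principle, by writing a quasimode as a superposition of spherical waves and taking its Helgason transform. This uses no Egorov theorem and no anisotropic calculus, and it reproves the Dyatlov--Jin estimate on the compact surface itself. An elementary treatment of low frequencies replaces Bloch theory. It applies to every cover and gives a constant independent of the cover, as Fu, Gong and Wang conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complete connected hyperbolic surface, possibly non-compact. This article concerns the Schr\"odinger equation
\begin{equation}\label{schrodinger}
i\partial_tu+\Delta u=0,\qquad u|_{t=0}=u_0\in L^2(X).
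\end{equation}

\begin{definition}
Equation \eqref{schrodinger} is \emph{observable from $S\subset X$ in time $T$} if, for some $C>0$,
\begin{equation}\label{observability}
\|u_0\|_{L^2(X)}^2\le C\int_0^T\|e^{it\Delta}u_0\|_{L^2(S)}^2\,dt\qquad\text{for all }u_0\in L^2(X).
\end{equation}
\end{definition}

\subsection{Problem setting}

Fix a compact connected hyperbolic surface $M$ and a nonempty open set $\Omega\subset M$. We consider Riemannian covers $\pi:X\to M$ and the periodic set $S=\pi^{-1}(\Omega)$.

Fu, Gong and Wang \cite[Theorem 1.2]{FGW} proved \eqref{observability} when $\pi$ is normal and its deck group $\Gamma$ is of type I, that is, virtually Abelian. Their constant depends on $M,\Omega,T$ and on the largest dimension of an irreducible unitary representation of $\Gamma$. Their proof constructs pseudodifferential, Fourier integral and anisotropic calculi on flat Hilbert bundles, runs the argument of Dyatlov and Jin \cite{DJ} in those calculi, and handles low frequencies by a generalized Bloch transform. Our aim is a proof without this machinery.

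\subsection{Main results}

The first result is the semiclassical control estimate \cite[Theorem 1.1]{FGW}.

\begin{theorem}\label{thm-control}
There are $C,h_0>0$, depending only on $M$ and $\Omega$, such that for every Riemannian cover $\pi:X\to M$, all $0<h<h_0$ and all $u\in H^2(X)$,
\[
\|u\|_{L^2(X)}\le C\Big(\|u\|_{L^2(\pi^{-1}(\Omega))}+\frac{|\log h|}{h}\|(-h^2\Delta-1)u\|_{L^2(X)}\Big).
\]
\end{theorem}

The second contains \cite[Theorem 1.2]{FGW} and confirms \cite[Conjecture 1.7]{FGW}.

\begin{theorem}\label{thm-obs}
For each $T>0$ there is $C=C(M,\Omega,T)$ such that \eqref{observability} holds with $S=\pi^{-1}(\Omega)$ on every Riemannian cover $\pi:X\to M$.
\end{theorem}

Both are special cases of statements about flat bundles. Let $\rho$ be a unitary representation of $\pi_1(M)$ on a separable Hilbert space $\Hi$, and let $\Delta^\rho$ be the Laplacian of the associated flat bundle $F^\rho$; see Section \ref{sec-bundles}. We write $\|u\|$ and $\|u\|_\Omega$ for the $L^2$ norms of a section over $M$ and over $\Omega$.

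\subsubsection{Semiclassical control on flat Hilbert bundles}

\begin{theorem}\label{thm-control-bundle}
\textup{(a)} There are $C,h_0>0$, depending only on $M$ and $\Omega$, such that for all $\rho$, all $0<h<h_0$ and all $u\in H^2(M;F^\rho)$,
\[
\|u\|\le C\Big(\|u\|_\Omega+\frac{|\log h|}{h}\|(-h^2\Delta^\rho-1)u\|\Big).
\]
\textup{(b)} If $a\in C_0^\infty(T^*M)$ and $a|_{S^*M}\not\equiv0$, the same holds with $\|\Oph^\rho(a)u\|$ in place of $\|u\|_\Omega$, and with $C,h_0$ depending only on $M$ and $a$.
\end{theorem}

Part (b) is \cite[Theorem 1.4]{FGW}. It is not needed for the other theorems. It is treated in Section \ref{sec-microlocal}, the only place where pseudodifferential operators occur.

The proof of (a) has three steps. Put $\lambda=1/h$.
\begin{enumerate}
\item Cut $u$ off to a small disc in the hyperbolic plane. Its Helgason transforms at frequencies near $\lambda$ and $-\lambda$ are functions $R_+u$ and $R_-u$ on the circle at infinity. They are related by the oscillatory kernel $|b-b'|^{-1+2i\lambda}$.
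\item For each $3\le t\le\log\lambda$, one recovers $u$ by convolving it with a spherical wave supported near the circle of radius $t$. The values of $u$ outside the lift of $\Omega$ contribute almost nothing to $R_\pm u$ in those directions whose ray is well inside $\Omega$ at time $t$. Hence $\|u\|_\Omega$ controls $R_\pm u$ on these directions.
\item Average over $t$. The directions that are seldom controlled are covered by few porous sets, and the fractal uncertainty principle applies to those.
\end{enumerate}
The simplification comes from step (2). Information from different times is recorded by indicator functions on one circle, and these commute exactly. No product of propagated operators has to be analyzed. Moreover, every operator in the proof is either a scalar integral operator or a function of $\Delta^\rho$, so uniformity in $\rho$ needs no argument.

The one deep input is the fractal uncertainty principle on the line, Theorem \ref{thm-fup}, on which \cite{DJ,FGW} also rest. Otherwise we use Hedlund's theorem on horocycles, Helgason's Plancherel formula and textbook analysis. No result of \cite{DJ} or \cite{FGW} is assumed.

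\subsubsection{Observability inequality}

The following statement is \cite[Theorem 1.6]{FGW} without the bound on $\dim\Hi$.

\begin{theorem}\label{thm-obs-bundle}
For each $T>0$ there is $C=C(M,\Omega,T)$ such that for all $\rho$ and all $u\in L^2(M;F^\rho)$,
\[
\|u\|^2\le C\int_0^T\|e^{it\Delta^\rho}u\|_\Omega^2\,dt.
\]
\end{theorem}

In infinite rank, a bounded sequence of sections of bounded frequency need not have a convergent subsequence. Their pointwise inner products do have one, and this is all the compactness we need. An averaging operator in time then separates the high frequencies from the low ones.

We treat only the Laplacian, and not the lower-order perturbations allowed in \cite[Theorem 5.1]{FGW}.

\subsection{Comments on history}

For $X=M$, Theorem \ref{thm-control} is due to Dyatlov and Jin \cite{DJ} and Theorem \ref{thm-obs} to Jin \cite{Jin}. Dyatlov, Jin and Nonnenmacher \cite{DJN} extended both to variable curvature. The fractal uncertainty principle was formulated by Dyatlov and Zahl \cite{DZahl} and proved by Bourgain and Dyatlov \cite{BD}.

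The overall plan of our proof is that of \cite{DJ}. In particular, we take from that paper the derivation of porosity from the horocycle flow and the counting of seldom controlled itineraries, which has its origin in Anantharaman's work \cite{An}. We apply the counting to subsets of the circle rather than to products of operators.

The kernel in step (1) is the classical intertwining kernel, and its relevance to the uncertainty principle was found in \cite{DZahl}. Dyatlov and Zworski \cite{DZw} used its M\"obius equivariance, together with transfer operators, to avoid the anisotropic calculus in the spectral gap problem for convex co-compact surfaces. Theirs is the closest precedent for a simplification of the present kind. That radial convolutions are functions of the Laplacian is Selberg's principle \cite{Se}. Le Masson and Sahlsten \cite{LS}, among others, have used such convolutions in place of wave propagators.

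The passage from resolvent estimates to high-frequency observability is that of Burq and Zworski \cite{BZ} and Miller \cite{Mi05}. The harmonic extension in Lemma \ref{lem-spectral} is a standard device; see Jerison and Lebeau \cite{JL}. For functions on manifolds of bounded curvature, a far more general spectral inequality was proved by Deleporte, Lagac\'e and Rouveyrol \cite{DLR}. The time average in Section \ref{sec-remove} is an iterate of the one Haraux \cite{Ha} used to remove a single frequency. Other ways of joining low and high frequencies without a compact resolvent appear in Miller \cite{Mi12}, Su, Sun and Yuan \cite{SSY}, and Green and Kleinhenz \cite{GK}. We claim no priority for that principle, and include a direct proof because it is short.

\subsection{Notations}

\begin{itemize}
\item $\D$ is the Poincar\'e disc of curvature $-1$, with distance $d$, area element $dz$ and metric discs $D(z,r)$. Arc length on $\Sph=\partial\D$ is $db$.
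\item $M=\Gamma_M\backslash\D$, and $SM\simeq S^*M$ is the unit tangent bundle.
\item The parameter $\lambda=1/h$ is always taken sufficiently large. Constants $C$, those in $\bO(\cdot)$, and the threshold for $\lambda$ may depend on $M$, $\Omega$ and on fixed auxiliary choices. They never depend on $\rho$, $u$, $\lambda$ or $t$.
\end{itemize}

Section \ref{sec-harmonic} introduces the two transforms and the spherical waves. Theorem \ref{thm-control-bundle} is proved in Section \ref{sec-control}, and Theorem \ref{thm-obs-bundle} in Section \ref{sec-obs}.

\section{Harmonic analysis on flat Hilbert bundles}\label{sec-harmonic}

\subsection{Flat bundles and covers}\label{sec-bundles}

A section of $F^\rho$ is a function $u:\D\to\Hi$ with $u(\gamma z)=\rho(\gamma)u(z)$ for $\gamma\in\Gamma_M$. Thus $|u|$ is a function on $M$. A bounded operator between scalar $L^2$ spaces acts on $\Hi$-valued functions with the same norm, as one sees by summing over the components in an orthonormal basis. We use this without further comment.

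The Laplacian $\Delta^\rho$ acts componentwise. By interior elliptic regularity, $A:=-\Delta^\rho\ge0$ is self-adjoint with domain $H^2(M;F^\rho)$, and smooth sections are dense in this domain. Since $D(0,r)$ meets at most $Ce^r$ translates of a compact fundamental domain,
\begin{equation}\label{growth}
\int_{D(0,r)}|u|\,dz\le Ce^r\|u\|.
\end{equation}

If $X=\Gamma_X\backslash\D$ covers $M$, let $\rho$ be the representation by right translations on $\ell^2(\Gamma_X\backslash\Gamma_M)$. Sending $u\in L^2(X)$ to $z\mapsto(u(\gamma z))_{\gamma\in\Gamma_X\backslash\Gamma_M}$ defines a unitary map onto $L^2(M;F^\rho)$. It carries $\Delta$ to $\Delta^\rho$ and $\one_{\pi^{-1}(\Omega)}$ to $\one_\Omega$. Theorems \ref{thm-control} and \ref{thm-obs} therefore follow from Theorems \ref{thm-control-bundle}(a) and \ref{thm-obs-bundle}.

In Sections \ref{sec-harmonic} and \ref{sec-control} all errors are bounded by
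\[
\Err(u):=\frac{\log\lambda}{\lambda}\|(A-\lambda^2)u\|+\frac{\|u\|}{\log\lambda}.
\]
The first term is the one in Theorem \ref{thm-control-bundle}. The second will be absorbed at the end.

\subsection{The two Helgason transforms}

Let $P(z,b)=(1-|z|^2)/|z-b|^2$ be the Poisson kernel, so that $-\Delta P^{1/2+i\sigma}=(\sigma^2+\frac14)P^{1/2+i\sigma}$. Helgason's Plancherel formula \cite[Introduction, Theorem 4.2]{Hel} states that, for compactly supported $v\in L^2(\D)$ and either sign,
\begin{equation}\label{plancherel}
\|v\|_{L^2(\D)}^2=\frac1{4\pi^2}\int_0^\infty\!\!\int_{\Sph}\Big|\int_\D P(z,b)^{\frac12\pm i\sigma}v(z)\,dz\Big|^2db\;\sigma\tanh(\pi\sigma)\,d\sigma .
\end{equation}

Let $0<\varepsilon\le\frac14$, to be chosen later. Fix $\chi\in C_0^\infty(D(0,\varepsilon))$ equal to $1$ on $D(0,\varepsilon/2)$, and put
\[
R_\pm u(\sigma,b)=\sigma^{1/2}\int_\D\chi(z)P(z,b)^{\frac12\pm i\sigma}u(z)\,dz,\qquad \sigma\in I:=[\lambda-\log\lambda,\lambda+\log\lambda].
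\]
Norms of functions of $(\sigma,b)$ are taken in $L^2(I\times\Sph;\Hi)$. Fix also $\kappa\in C^\infty(\R)$ that vanishes near $0$ and equals $1$ on $[1,2]$, and define
\[
\B f(\sigma,b)=e^{i\pi/4}4^{-i\sigma}\sqrt{\frac\sigma\pi}\int_{\Sph}|b-b'|^{-1+2i\sigma}\kappa(|b-b'|)f(\sigma,b')\,db'.
\]

\begin{lemma}\label{lem-helgason}
We have $\|R_\pm u\|\le C\|u\|$ for $u\in L^2(M;F^\rho)$. For $u\in H^2(M;F^\rho)$,
\[
\|\chi u\|_{L^2(\D)}\le C\|R_-u\|+C\Err(u),\qquad \|\B R_+u-R_-u\|\le C\Err(u).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{plancherel}. If $\sigma\ge0$ is outside $I$, then $|\sigma^2+\frac14-\lambda^2|\ge\frac12\lambda\log\lambda$. Applying \eqref{plancherel} to $\chi u$ and to $(\Delta+\lambda^2)(\chi u)$, we get
\[
\|\chi u\|_{L^2(\D)}\le C\|R_-u\|+\frac{C}{\lambda\log\lambda}\big(\|(A-\lambda^2)u\|+\|\nabla u\|+\|u\|\big).
\]
Since $\|\nabla u\|=\langle Au,u\rangle^{1/2}\le\lambda\|u\|+\|(A-\lambda^2)u\|$, the second bound follows.

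For the third, fix $z\in D(0,\frac14)$ and $b\in\Sph$. The map $g(w)=(w-z)/(1-\bar zw)$ satisfies
\[
|g'(b')|=P(z,b'),\qquad |g(b)-g(b')|^2=P(z,b)P(z,b')|b-b'|^2.
\]
The substitution $g(b')=e^{i\theta}g(b)$ therefore gives
\[
\int_{\Sph}|b-b'|^{-1+2i\sigma}\kappa(|b-b'|)P(z,b')^{\frac12+i\sigma}db'
=P(z,b)^{\frac12-i\sigma}\int_0^{2\pi}\big(2\sin\tfrac\theta2\big)^{-1+2i\sigma}\tilde\kappa(\theta)\,d\theta .
\]
Here $\tilde\kappa(\theta)=\kappa(|b-b'|)$ is bounded in $C^\infty$ and vanishes near $0$ and $2\pi$, uniformly in $z$ and $b$. Also $\tilde\kappa(\pi)=1$, because $P(z,\cdot)\le2$. The phase $2\log(2\sin\frac\theta2)$ has the single critical point $\pi$, where its value is $\log4$ and its second derivative is $-\frac12$. By stationary phase, the last integral equals $e^{-i\pi/4}4^{i\sigma}\sqrt{\pi/\sigma}+\bO(\sigma^{-3/2})$. Thus $\B$ maps $P(z,\cdot)^{1/2+i\sigma}$ to $P(z,\cdot)^{1/2-i\sigma}+\bO(1/\lambda)$. It follows that $|\B R_+u-R_-u|\le C\lambda^{-1/2}\|u\|$ pointwise on $I\times\Sph$, a set of measure $4\pi\log\lambda$.
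\end{proof}

\subsection{Spherical waves}

Let $0<\delta\le1$, to be chosen later. Fix $\psi\in C_0^\infty((-\delta/4,\delta/4);\R)$ with $\int\psi=1$, and define
\[
K_t^\pm u(z)=\int_\D k_t^\pm(d(z,y))u(y)\,dy,\qquad
k_t^\pm(r)=\sqrt{\frac{\lambda}{2\pi\sinh r}}\;e^{\pm i(\lambda r-\pi/4)}\psi(r-t).
\]
These operators commute with isometries, so they act on sections of $F^\rho$.

\begin{lemma}\label{lem-reproduce}
For $3\le t\le\log\lambda$ we have $\|K_t^\pm\|_{L^2\to L^2}\le C$, and $\|u-K_t^\pm u\|\le C\Err(u)$ for $u\in H^2(M;F^\rho)$.
\end{lemma}

\begin{proof}
For $E\ge0$, let $\varphi_E$ be the spherical function, that is, the smooth solution of
\[
\varphi''+(\coth r)\varphi'+E\varphi=0,\qquad\varphi(0)=1.
\]
The energy $|\varphi'|^2+E|\varphi|^2$ is nonincreasing, so $|\varphi_E|\le1$. The mean of a smooth section over circles of radius $r$ solves the same equation with $A$ in place of $E$ (Darboux's equation). The same energy gives uniqueness, so this mean value operator is $\varphi_A(r)$. Hence $K_t^+=m(A)$ and $K_t^-=\overline m(A)$, where
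\[
m(E)=2\pi\int_0^\infty k_t^+(r)\varphi_E(r)\sinh r\,dr .
\]
By the spectral theorem it suffices to prove that, for all $E\ge0$,
\begin{equation}\label{multiplier}
|m(E)|\le C,\qquad |1-m(E)|\le\frac{Ct}{\lambda}\big(|E-\lambda^2|+1\big).
\end{equation}

Suppose first that $E=\sigma^2+\frac14\ge\lambda^2/2$, with $\sigma>0$. We use the classical expansion
\[
\sqrt{2\pi\sigma\sinh r}\;\varphi_E(r)=2\cos(\sigma r-\tfrac\pi4)+\bO(1/\sigma),\qquad\text{uniformly for }r\ge1.
\]
(At $r=1$, this and its differentiated form follow by stationary phase in $\varphi_E=\frac1{2\pi}\int P^{1/2+i\sigma}db$. The left side solves $w''+\sigma^2w=-w/(4\sinh^2r)$, whose coefficient is integrable on $[1,\infty)$, so Duhamel's formula gives the expansion for all $r\ge1$.) Insert it into $m$ and integrate by parts once in the term containing $e^{i(\lambda+\sigma)r}$. This yields
\[
m(E)=\sqrt{\lambda/\sigma}\int\psi(r-t)e^{i(\lambda-\sigma)r}\,dr+\bO(1/\lambda).
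\]
So $|m(E)|\le C$ and $|1-m(E)|\le Ct|\sigma-\lambda|+C/\lambda$, which gives \eqref{multiplier}.

Now let $E<\lambda^2/2$. The radial function $(\Delta+\lambda^2)k_t^+$ is $\bO(\lambda^{3/2}e^{-t/2})$ and is supported in an annulus of area $\bO(e^t)$. By Green's formula,
\[
(\lambda^2-E)|m(E)|=\Big|\int_\D\varphi_E\,(\Delta+\lambda^2)k_t^+\,dz\Big|\le C\lambda^{3/2}e^{t/2}\le C\lambda^2 .
\]
Thus $|m(E)|\le C$, which in this range implies both parts of \eqref{multiplier}.
\end{proof}

\section{Uniform semiclassical control on flat Hilbert bundles}\label{sec-control}

\subsection{Key estimates}

The ray from $0$ to $b\in\Sph$ is $y_t(b)=\tanh(t/2)\,b$. Let $v_t(b)\in SM$ be the projection of its unit tangent vector at time $t$. For an open set $W\subset SM$, put
\[
\Sigma_t(W)=\{b\in\Sph:\ v_t(b)\in W\}.
\]
The first estimate bounds $R_\pm u$ on one such set of directions.

\begin{proposition}\label{prop-controlled}
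There are a nonempty open set $W\subset SM$ and a choice of $\varepsilon$, both depending only on $M$ and $\Omega$, such that for each fixed $\mu\in(0,1)$ and all $u\in H^2(M;F^\rho)$,
\[
\|\one_{\Sigma_t(W)}R_\pm u\|\le C\big(\|u\|_\Omega+\Err(u)\big),\qquad 3\le t\le\mu\log\lambda .
\]
\end{proposition}

The second shows that bounds of this kind suffice. It does not involve the Laplacian.

\begin{proposition}\label{prop-uncontrolled}
Let $W_+,W_-\subset SM$ be nonempty and open. There are $\mu\in(0,1)$ and $\beta>0$ such that for all $f\in L^2(I\times\Sph;\Hi)$,
\[
\|\B f\|\le C\sup_{3\le t\le\mu\log\lambda}\big(\|\one_{\Sigma_t(W_+)}f\|+\|\one_{\Sigma_t(W_-)}\B f\|\big)+C\lambda^{-\beta/2}\|f\|.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-control-bundle}\textup{(a)}]
Apply Proposition \ref{prop-uncontrolled} with $W_\pm=W$ and $f=R_+u$. By Lemma \ref{lem-helgason}, $\|f\|\le C\|u\|$, and we may replace $\B f$ by $R_-u$ at the cost of $C\Err(u)$. Proposition \ref{prop-controlled} then gives
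\[
\|u\|_{L^2(D(0,\varepsilon/2))}\le C\|R_-u\|+C\Err(u)\le C\big(\|u\|_\Omega+\Err(u)\big).
\]
The origin of $\D$ can be placed over any point of $M$, and $\varepsilon$ does not depend on that point. Finitely many discs of radius $\varepsilon/2$ cover $M$, so $\|u\|\le C(\|u\|_\Omega+\Err(u))$. For large $\lambda$, the term $C\|u\|/\log\lambda$ is absorbed by the left side.
\end{proof}

\subsection{The controlled directions: non-stationary phase}

We have $R_\pm K_t^\pm u(\sigma,b)=\int_\D G_\pm(y)u(y)\,dy$, where
\[
G_\pm(y)=\sigma^{1/2}\int_\D\chi(z)P(z,b)^{\frac12\pm i\sigma}k_t^\pm(d(z,y))\,dz .
\]
This scalar function is supported in $D(0,t+1)$. We show that it is concentrated near $y_t(b)$.

\begin{lemma}\label{lem-shadow}
There is $\varepsilon=\varepsilon(\delta)\in(0,\delta/4]$ with the following property. Fix $\mu\in(0,1)$. Uniformly for $\sigma\in I$, $b\in\Sph$ and $3\le t\le\mu\log\lambda$,
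\[
G_\pm(y)=\bO(\lambda^{-\infty})\qquad\text{whenever }d(y,y_t(b))\ge\delta .
\]
\end{lemma}

\begin{proof}
We may assume that $|d(0,y)-t|\le\delta/2$, since otherwise $G_\pm(y)=0$. Put $\hat y=y/|y|$ and $\omega=|\hat y-b|$. Then $d(y,y_t(\hat y))\le\delta/2$, so
\[
\delta/2\le d(y_t(\hat y),y_t(b))\le\omega\sinh t .
\]
Also $|y|\ge\frac12$ and $1-|y|\le Ce^{-t}$. Consequently
\begin{equation}\label{angle}
\omega\ge\delta e^{-t},\qquad |y-b|\le C_\delta\,\omega .
\end{equation}

Consider the function
\[
\ell(z,y)=\log\frac{(|1-\bar zy|+|z-y|)^2}{1-|z|^2}.
\]
It is smooth on the compact set $\{|z|\le\frac14,\ \frac12\le|y|\le1\}$. With Euclidean gradients,
\[
\ell(z,y)=d(z,y)+\log(1-|y|^2),\qquad \ell(z,b)=\log4-\log P(z,b),\qquad\nabla_z\ell(0,y)=-2\hat y .
\]
So, up to a term independent of $z$, the phase $d(z,y)+\log P(z,b)$ equals $\omega\Psi(z)$, where
\[
\Psi(z)=\omega^{-1}\big(\ell(z,y)-\ell(z,b)\big).
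\]
By \eqref{angle}, each derivative of $\Psi$ is bounded on $\{|z|\le\frac14\}$ in terms of $\delta$ alone. Since $|\nabla\Psi(0)|=2$, we can choose $\varepsilon=\varepsilon(\delta)$ so that $|\nabla\Psi|\ge1$ on $D(0,\varepsilon)$.

Now $G_\pm(y)=\lambda\int e^{\pm i\lambda\omega\Psi(z)}c(z)\,dz$, with an amplitude $c$ supported in $D(0,\varepsilon)$. Its derivatives of order $N$ are $\bO((\log\lambda)^N)$, the logarithm coming from the factor $P^{\pm i(\sigma-\lambda)}$. By \eqref{angle}, $\lambda\omega\ge\delta\lambda^{1-\mu}$. Repeated integration by parts proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-controlled}]
Choose $\delta$ and a nonempty open set $\Omega_0$ whose $\delta$-neighborhood lies in $\Omega$. Let $W$ be the set of unit vectors over $\Omega_0$, take $\varepsilon$ from Lemma \ref{lem-shadow}, and put $Q=\one_\Omega$. Write
\begin{equation}\label{split}
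R_\pm u=R_\pm(u-K_t^\pm u)+R_\pm K_t^\pm Qu+R_\pm K_t^\pm(1-Q)u .
\end{equation}
By Lemmas \ref{lem-helgason} and \ref{lem-reproduce}, the first two terms have norms at most $C\Err(u)$ and $C\|Qu\|$. If $b\in\Sigma_t(W)$, then $(1-Q)u$ vanishes on $D(y_t(b),\delta)$. By Lemma \ref{lem-shadow} and \eqref{growth}, the third term is therefore $\bO(\lambda^{-\infty})\|u\|$ on $I\times\Sigma_t(W)$.
\end{proof}

\subsection{The uncontrolled directions: a fractal uncertainty principle}

A closed set $Y\subset\R$ is \emph{$\nu$-porous on scales $h$ to $1$} if every interval $J$ with $h\le|J|\le1$ contains an interval of length $\nu|J|$ disjoint from $Y$. We use the theorem of Bourgain and Dyatlov \cite[Proposition 4.3]{BD} in the form given in \cite[Theorem 2.19]{Dy}.

\begin{theorem}\label{thm-fup}
Let $U\subset\R^2$ be open, $c\in C_0^\infty(U)$, and $\Phi\in C^\infty(U;\R)$ with $\partial_x\partial_y\Phi\ne0$ on $U$. The operators
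\[
B_hf(x)=h^{-1/2}\int_\R e^{i\Phi(x,y)/h}c(x,y)f(y)\,dy
\]
are uniformly bounded on $L^2(\R)$. For each $\nu>0$ there are $\beta,C>0$ such that $\|\one_YB_h\one_{Y'}\|\le Ch^\beta$ for all $0<h<1$ and all $Y,Y'$ that are $\nu$-porous on scales $h$ to $1$.
\end{theorem}

For each fixed $\sigma$, this applies to $\B$ with $h=1/\sigma$. Indeed, identify $\Sph$ with $[0,2\pi)$ and multiply the kernel by a cutoff equal to $1$ on $[0,2\pi]^2$. The phase $2\log|e^{ix}-e^{iy}|$ has mixed derivative $(2\sin^2\frac{x-y}2)^{-1}$, and $\kappa$ removes its singularities.

Porosity comes from Hedlund's theorem \cite{Hed}: the outward unit normals along any horocycle project to a dense subset of $SM$. (If $M$ is not orientable, apply the theorem to the orientable double cover.)

\begin{lemma}\label{lem-holes}
Let $W\subset SM$ be nonempty and open. If $L$ is large enough, then for all $t\ge L$, every arc of $\Sph$ of length $L/\sinh t$ contains an arc of length $1/(L\sinh t)$ lying in $\Sigma_t(W)$.
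\end{lemma}

\begin{proof}
Suppose this fails along a sequence $L_n\to\infty$. The map $y_t$ multiplies lengths by $\sinh t$. We thus obtain curves $c_n:[-L_n/2,L_n/2]\to SM$, each the outward normal along a unit-speed circle of radius at least $L_n$, such that $c_n$ maps no interval of length $1/L_n$ into $W$. After passing to a subsequence, $c_n(0)$ converges, and $c_n$ converges locally uniformly to the outward normal along a horocycle. This limit enters $W$. Hence $c_n$ maps some fixed interval into $W$ for all large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-uncontrolled}]
Take $L\ge3$ for which Lemma \ref{lem-holes} holds for both $W_\pm$. Let $n=\lceil\log_2\lambda\rceil+6$. For $1\le j\le n$, define $t_j$ by $L/\sinh t_j=2\pi2^{-j}$, so that $t_j=j\log2+\bO(1)$.

Divide $\Sph$ into $2^j$ equal arcs, and in each of them select one subarc of relative length $L^{-2}$. When $t_j\ge L$, select it inside $\Sigma_{t_j}(W_\pm)$, as the lemma allows. Let $V_j^\pm$ be the union of the selected subarcs.

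For $\mathbf w\subset\{1,\dots,n\}$, consider the set
\[
Z_{\mathbf w}^\pm=\big\{b\in\Sph:\ \{j:b\in V_j^\pm\}=\mathbf w\big\}.
\]
An arc $J$ with $1/(2\lambda)\le|J|\le1$ contains, for some $j\le n$, an arc of the $j$-th division of length at least $|J|/4$. That arc has two subarcs of relative length $L^{-2}$, one inside $V_j^\pm$ and one outside it. One of the two is disjoint from $Z_{\mathbf w}^\pm$. So the closure of every $Z_{\mathbf w}^\pm$ is $(8L^2)^{-1}$-porous on scales $1/(2\lambda)$ to $1$. Theorem \ref{thm-fup}, applied for each $\sigma\in I$, gives $\beta>0$ such that
\[
\|\one_{Z_{\mathbf w}^-}\B\one_{Z_{\mathbf w'}^+}\|\le C\lambda^{-\beta}\qquad\text{for all }\mathbf w,\mathbf w'.
\]

Let $Z^\pm$ be the union of the sets $Z_{\mathbf w}^\pm$ with $\#\mathbf w\le2\alpha n$. There are at most $(e/2\alpha)^{2\alpha n}$ such $\mathbf w$. We fix $\alpha\in(0,\frac14)$ so small that this is at most $2^{\beta n/4}\le C\lambda^{\beta/4}$. Then
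\begin{equation}\label{fupZ}
\|\one_{Z^-}\B\one_{Z^+}\|\le C\lambda^{-\beta/2}.
\end{equation}

Put $\mu=1-\alpha/2$, and call $j$ \emph{good} if $L\le t_j\le\mu\log\lambda$. At most $\alpha n/2+\bO(1)\le\alpha n$ indices are not good. A point outside $Z^\pm$ lies in more than $2\alpha n$ of the sets $V_j^\pm$, so
\begin{equation}\label{average}
1-\one_{Z^\pm}\le\frac1{\alpha n}\sum_{j\text{ good}}\one_{\Sigma_{t_j}(W_\pm)} .
\end{equation}
Since $\B$ is bounded,
\[
\|\B f\|\le\|\one_{Z^-}\B\one_{Z^+}f\|+C\|(1-\one_{Z^+})f\|+\|(1-\one_{Z^-})\B f\|.
\]
The first term is estimated by \eqref{fupZ}. For the other two, integrate \eqref{average} against $|f|^2$ and $|\B f|^2$, and note that the sum has at most $n$ terms.
\end{proof}

\subsection{Microlocal observation}\label{sec-microlocal}

As in \cite{FGW}, $\Oph^\rho(a)$ is defined from a fixed finite atlas and partition of unity. It is a sum of operators $\chi_i'\Oph(\chi_ia)\chi_i'$, each acting in a coordinate chart on the components of $u$ in a parallel orthonormal frame. We need only the ordinary scalar calculus in one chart \cite{Zw}.

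\begin{proof}[Proof of Theorem \ref{thm-control-bundle}\textup{(b)}]
We change the operator $Q$ in \eqref{split}. Pick $v_0\in S^*M$ with $a(v_0)\ne0$. Let $U\subset M$ be a disc around its base point, so small that it lies in every chart for which it meets $\operatorname{supp}\chi_i'$. Take $q\in C_0^\infty(T^*U)$ supported in $\{a\ne0\}$ and equal to $1$ near the closure of a neighborhood $V\subset S^*M$ of $v_0$. Let $Q$ be the quantization of $q$, with kernel cut off to a compact subset of $U\times U$, acting componentwise.

Choose $\theta_1,\theta_2\in C_0^\infty(U)$ with $\theta_1=1$ near the projection of $\operatorname{supp}q$ and $\theta_2=1$ near $\operatorname{supp}\theta_1$. Parallel orthonormal frames over $U$ differ by constant unitary maps, so $\theta_1\Oph^\rho(a)\theta_2$ acts on components as a single scalar operator independent of $\rho$. That operator is elliptic on $\operatorname{supp}q$. Also $\theta_1\Oph^\rho(a)(1-\theta_2)=\bO(h)$ on $L^2$, term by term. The scalar elliptic estimate, summed over components, gives
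\begin{equation}\label{elliptic}
\|Qu\|\le C\|\Oph^\rho(a)u\|+Ch\|u\|.
\end{equation}

Let $W$ be a small neighborhood of $v_0$, and put $W_\pm=\mp W$. Let $b\in\Sigma_t(W_\pm)$ with $3\le t\le\mu\log\lambda$, and let $\varepsilon=\varepsilon(\delta)\le\delta/4$ be given by Lemma \ref{lem-shadow}. All covariant derivatives of $d$ of positive order are bounded on $\{d\ge1\}$. Hence, if $W$ and $\delta$ are small enough, the vector $\mp\nabla_yd(z,y)$ projects into $V$ for all $z\in D(0,\varepsilon)$ and $y\in D(y_t(b),2\delta)$. In particular the latter disc lies in a lift of $U$, which we identify with $U$.

Let $\eta$ be a fixed radial cutoff centered at $y_t(b)$, supported in that disc and equal to $1$ on $D(y_t(b),\delta)$. For $z\in D(0,\varepsilon)$, the scalar function
\[
e_z(y)=\eta(y)\,\overline{k_t^\pm(d(z,y))}
\]
is $\lambda^{1/2}e^{\mp i\lambda d(z,y)}$ times an amplitude bounded in $C_0^\infty$. The gradient of its phase lies in $V$, near which $Q$ is microlocally the identity. Therefore $\|(1-Q)^*e_z\|_{L^2(U)}=\bO(\lambda^{-\infty})$, uniformly in $z$, $b$ and $t$. Pairing with the components of $u$ and integrating in $z$, we obtain
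\[
\int_\D\eta\,G_\pm\cdot(1-Q)u\,dy=\bO(\lambda^{-\infty})\|u\|.
\]
The same bound holds with $1-\eta$ in place of $\eta$, by Lemma \ref{lem-shadow} and \eqref{growth}. So the third term of \eqref{split} is $\bO(\lambda^{-\infty})\|u\|$ on $I\times\Sigma_t(W_\pm)$. Together with \eqref{elliptic}, this gives
\[
\|\one_{\Sigma_t(W_\pm)}R_\pm u\|\le C\big(\|\Oph^\rho(a)u\|+\Err(u)\big).
\]
Use this in place of Proposition \ref{prop-controlled} in the proof of part (a).
\end{proof}

\section{Proof of observability}\label{sec-obs}

Put $\tau=T/4$ and
\[
N_\tau(u)=\Big(\int_{-\tau}^{\tau}\|e^{-itA}u\|_\Omega^2\,dt\Big)^{1/2},\qquad\Pi_\Lambda=\one_{[0,\Lambda]}(A).
\]
The seminorm $N_\tau$ satisfies $N_\tau(u)\le\sqrt{2\tau}\|u\|$. After a translation in time, Theorem \ref{thm-obs-bundle} is the inequality $\|u\|\le CN_{2\tau}(u)$. Constants may now depend on $T$.

\subsection{Observability with an error term}

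\begin{lemma}\label{lem-high}
There are $\Lambda,C_1>0$, independent of $\rho$, such that for all $u\in L^2(M;F^\rho)$,
\begin{equation}\label{high}
\|u\|\le C_1\big(N_\tau(u)+\|\Pi_\Lambda u\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_0^\infty((-\tau,\tau))$ with $\|\zeta\|_{L^2}=1$, and put $c=(2\|\zeta'\|_{L^2})^{-1}$. Since $(\log\lambda)/\lambda\to0$, Theorem \ref{thm-control-bundle}(a) provides $E_0>0$ such that
\begin{equation}\label{resolvent}
\|w\|\le C\|w\|_\Omega+c\|(A-E)w\|,\qquad w\in H^2(M;F^\rho),
\end{equation}
for all $E\ge E_0$. Set $\Lambda=E_0+1/c$. If $\Pi_\Lambda w=0$, then \eqref{resolvent} also holds for $E<E_0$, by the spectral theorem.

Let $v\in H^2(M;F^\rho)$ with $\Pi_\Lambda v=0$. Apply \eqref{resolvent} to
\[
w(E)=\int\zeta(t)e^{it(E-A)}v\,dt,\qquad\text{for which}\qquad(A-E)w(E)=-i\int\zeta'(t)e^{it(E-A)}v\,dt .
\]
Taking $L^2$ norms in $E\in\R$ and using Plancherel's theorem, we get $\|v\|\le CN_\tau(v)+\frac12\|v\|$. By density, $\|v\|\le CN_\tau(v)$ for all $v\in\ker\Pi_\Lambda$. Apply this to $v=u-\Pi_\Lambda u$.
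\end{proof}

\subsection{Bounded frequencies}

\begin{lemma}\label{lem-spectral}
For each $\Lambda>0$ there is $C_\Lambda$, independent of $\rho$, such that $\|u\|\le C_\Lambda\|u\|_\Omega$ whenever $u=\Pi_\Lambda u$.
\end{lemma}

\begin{proof}
Otherwise there are representations $\rho_n$ and sections $u_n=\Pi_\Lambda u_n$ of $F^{\rho_n}$ with $\|u_n\|=1$ and $\|u_n\|_\Omega\to0$. The functions
\[
F_n(s,z)=\big(e^{s\sqrt{-\Delta^{\rho_n}}}u_n\big)(z)
\]
are harmonic on $Y=\R\times\D$, and their norms $|F_n|$ are bounded in $L^2_{\mathrm{loc}}(Y)$. So the \emph{scalar} functions $H_n(p,p')=\langle F_n(p),F_n(p')\rangle$ are harmonic on $Y\times Y$ and bounded in $L^2_{\mathrm{loc}}(Y\times Y)$. By interior estimates, a subsequence converges locally uniformly to a harmonic function. The limit is real analytic, because the metric is.

Restricting to $p=p'=(0,z)$, we find that $|u_n|^2$ converges locally uniformly to a real analytic function on $\D$. This function vanishes on the lift of $\Omega$, and hence everywhere. But its integral over a fundamental domain is $1$, a contradiction.
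\end{proof}

From now on $\Lambda$ is the number in Lemma \ref{lem-high}. Applying Lemma \ref{lem-spectral} to $e^{-itA}\Pi_{2\Lambda}u$ and integrating in $t$, we get $\|\Pi_{2\Lambda}u\|\le CN_\tau(\Pi_{2\Lambda}u)$. Hence, for all $u\in L^2(M;F^\rho)$,
\begin{equation}\label{low}
\|u\|\le C_2\big(N_\tau(u)+\|(1-\Pi_{2\Lambda})u\|\big).
\end{equation}

\subsection{Removing the error term}\label{sec-remove}

The error terms in \eqref{high} and \eqref{low} are separated by the spectral interval $(\Lambda,2\Lambda]$. We use this gap to make one of them small.

\begin{proof}[Proof of Theorem \ref{thm-obs-bundle}]
The function $g(x)=1-(\sin x)/x$ satisfies
\[
\tfrac17\min(x^2,1)\le g(x)\le\tfrac16x^2 .
\]
For an integer $k\ge2\Lambda\tau$, put $s=\tau/k$ and
\[
F=g(sA)^k=\Big(1-\frac1{2s}\int_{-s}^se^{-itA}\,dt\Big)^k .
\]
This is the integral of $e^{-itA}$ against a signed measure on $[-\tau,\tau]$ of total variation at most $2^k$. By Minkowski's inequality, $N_\tau(Fu)\le2^kN_{2\tau}(u)$.

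Let $m=\frac47(s\Lambda)^2$. Since $2s\Lambda\le1$, we have $g(sE)\ge m$ for $E\ge2\Lambda$, and $0\le g(sE)\le m/2$ for $0\le E\le\Lambda$. Applying \eqref{high} to $Fu$ gives
\[
m^k\|(1-\Pi_{2\Lambda})u\|\le\|Fu\|\le C_1\big(2^kN_{2\tau}(u)+(m/2)^k\|u\|\big).
\]
Insert this into \eqref{low}:
\[
\|u\|\le C_2\big(1+C_1(2/m)^k\big)N_{2\tau}(u)+C_1C_22^{-k}\|u\|.
\]
The numbers $C_1$, $C_2$ and $\Lambda$ depend only on $M$, $\Omega$ and $T$. Fixing $k\ge2\Lambda\tau$ with $2^k\ge2C_1C_2$ proves Theorem \ref{thm-obs-bundle}, and with it Theorem \ref{thm-obs}.
\end{proof}

\end{document}
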